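\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Xc}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\acl}{\mathbin{\blacktriangleright\!\!\vartriangleleft}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dCE}{d_{\rm CE}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
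\newcommand{\us}[1]{^{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A van Est theorem for Lie-Hopf algebras\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic Hopf-cyclic cohomology of the Lie-Hopf algebra of a matched pair $(\Fg_1,\Fg_2)$, with no restriction on the stable anti-Yetter-Drinfeld (SAYD) module of coefficients. We describe all anti-Yetter-Drinfeld modules in terms of the total Lie algebra. For each stable one we construct a spectral sequence from relative Lie algebra cohomology to periodic Hopf-cyclic cohomology.

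For a large class of coefficients we identify the latter, through maps of mixed complexes, with the cohomology of the perturbed Koszul complex. This removes from the van Est theorem of Rangipour and S\"utl\"u both conditions on the Levi subalgebra and the extra stability assumption. For function algebras of connected pro-algebraic groups the class contains all finite dimensional SAYD modules. For the Connes-Moscovici Hopf algebras it contains all SAYD modules.
\end{abstract}

\section{Introduction}

Hopf-cyclic cohomology began with a theorem of van Est type. Connes and Moscovici \cite{CM} showed that the periodic cyclic cohomology of their Hopf algebra $\Hc_n$ is the Gelfand-Fuks cohomology of the Lie algebra $\Fa_n$ of formal vector fields. General coefficients, the SAYD modules, were introduced in \cite{HKRS1,HKRS2,JS}, and Moscovici and Rangipour \cite{MR} turned the bicrossed product structure of $\Hc_n$ into a method of computation.

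\medskip

S\"utl\"u's thesis \cite{S}, which builds on his work with Rangipour \cite{RS1,RS2,RS3}, applies this method to a finite dimensional double crossed sum $\Fa=\Fg_1\bowtie\Fg_2$. Its main theorem \cite[Theorem 5.3.13]{S} reads
\begin{equation}\label{old}
HP\big(R(\Fg_2)\acl U(\Fg_1),{}^\sigma V_\delta\big)\cong\widetilde{HP}(\Fa,\Fh,V).
\end{equation}
Here $\Fh$ is a Levi subalgebra of $\Fg_2$, $V$ is a unimodular SAYD module over $\Fa$, and the right hand side is the cohomology of the relative perturbed Koszul complex. The subalgebra $\Fh$ is required to be $\Fg_1$-invariant and to act on $\Fg_1$ by derivations. The module $V$ is required to be locally finite and locally conilpotent, and the stability of ${}^\sigma V_\delta$ is a further hypothesis. The comparison is made between the $E_1$-terms of two spectral sequences, without a map between the complexes.

\medskip

Later work has gone in other directions. Yang \cite{Y} made the isomorphism explicit for the coefficients ${}^\sigma\Cb_\delta$, and \cite{RS4} proves an analogue for smooth functions with the same coefficients. In \cite{RSY}, $\Hc_n$ is treated with coefficients in an induced module of formal differential forms. Kaygun and S\"utl\"u \cite{KS} compare function algebras with enveloping algebras, classical and quantized. To our knowledge \eqref{old} is still the most general statement for bicrossed products with coefficients that are not induced.

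\medskip

We work with a Lie-Hopf algebra $\Hc=\Fc\acl U(\Fg_1)$, where $d=\dim\Fg_1$ is finite and $\Fg_2$ may be infinite dimensional. Nothing is assumed about the position of $\Fh$ relative to $\Fg_1$. Every SAYD module over $\Hc$ turns out to be of the form $M={}^\sigma V_\delta$ with $V$ an $\Fa$-module, and Theorem \ref{main} gives for every such $M$ a convergent spectral sequence
\begin{equation}\label{ss}
E_1^{p,q}=H^{q-p+d}(\Fa,\Fh,V)\ \Longrightarrow\ HP^{p+q}(\Hc,M).
\end{equation}
If a certain monodromy operator of $V$ has a logarithm, the theorem gives a natural isomorphism
\begin{equation}\label{iso}
HP^\bullet(\Hc,M)\cong\widetilde{HP}^{\,\bullet+d}(\Fa,\Fh,V),
\end{equation}
induced by maps of mixed complexes. As a consequence, \eqref{old} holds for every matched pair and every Levi subalgebra, with local finiteness over $\Fg_2$ only, and the stability of ${}^\sigma V_\delta$ is automatic. When $\Fg_2$ is the Lie algebra of $\operatorname{Spec}\Fc$, conilpotency is not needed either: \eqref{iso} holds as soon as the characters in $\Fc$ act locally finitely on $M$. For $\Hc_n$ this is no condition at all.

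\medskip

The proof writes the Hopf-cyclic cochains as the $d$-th relative Lie algebra cohomology of a paracocyclic $\Fa$-module, and then replaces the coalgebra $U(\Fg_1)$ in that module by a Koszul resolution. Several ideas are borrowed. Our description of the coefficients is an analogue of a theorem of Beggs, Gould and Majid on finite groups \cite{BGM}. Viewing modules over a bicrossed product as equivariant bimodules follows Schauenburg \cite{Sch}. Lemma \ref{weight} is a form of Goodwillie's theorem on graded algebras \cite{Go}. The correction \eqref{BG} of Connes' boundary is modelled on Block and Getzler \cite{BG}. Jordan decomposition of loops is familiar from \cite{BN,Ch}, and the filtration in the proof of Proposition \ref{log} is that of Jara and \c Stefan \cite{JS}.

\medskip

Section 2 fixes the conventions. Section 3 describes the Hopf algebras to which the theorem applies, and Section 4 their coefficients. The theorem is proved in Section 5. Section 6 contains two computations that \eqref{old} does not cover, and Section 7 records what is left open.

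\section{Preliminaries}

In this section we recall the two complexes to be compared. The ground field is $\Cb$, we use Sweedler's notation, and total complexes are formed with direct sums.

\subsection{Hopf-cyclic complex}

In a mixed complex $(Y,b,B)$ the operator $b$ raises and $B$ lowers the degree. Cohomology and quasi-isomorphisms refer to $b$. If $Y$ is bounded below, $HP^\bullet(Y)$ is the $\mathbb Z/2$-graded cohomology of $(\bigoplus_nY^n,b+B)$. There is then a convergent spectral sequence
\begin{equation}\label{ssmixed}
E_1^{p,q}=H^{q-p}(Y)\ \Longrightarrow\ HP^{p+q}(Y),
\end{equation}
so quasi-isomorphisms induce isomorphisms on $HP$.

Let $t_{\le c}Y$ consist of the elements of degree $<c$ and the cocycles of degree $c$. It is stable under $b$ and $B$. If only $H^\bullet(Y)$ is bounded below, we set $HP(Y)=HP(Y/t_{\le c}Y)$ for $c\ll0$. The two properties above persist. Moreover, $HP$ commutes with increasing unions of mixed complexes whose cohomologies have a common lower bound.

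\medskip

A paracocyclic module has cofaces $\partial_i$, codegeneracies $s_j$ and invertible operators $\tau$ which satisfy the cocyclic relations, except that $T=\tau^{n+1}$ need not be the identity in degree $n$. The operator $T$ commutes with all the others, and on the normalized complex
\begin{equation}\label{para}
b^2=B^2=0,\qquad bB+Bb=1-T;
\end{equation}
see \cite{GJ} for the dual statement.

A right-left anti-Yetter-Drinfeld (AYD) module $M$ over a Hopf algebra $\Hc$ gives the paracocyclic module $C^n(\Hc,M)=M\ot_\Hc\Hc^{\ot n+1}$ of \cite{HKRS2}. For $0\le i\le n$ the coface $\partial_i$ applies $\Delta$ to $h_i$, the codegeneracy $s_j$ applies $\ve$ to $h_{j+1}$, and
\begin{equation}\label{tau}
\tau(m\ot h_0\ot\cdots\ot h_n)=m\ns0\ot h_1\ot\cdots\ot h_n\ot m\ns{-1}h_0,\qquad \partial_{n+1}=\tau\partial_0 .
\end{equation}
The module $M$ is stable if $\tau$ is the identity on $C^0(\Hc,M)=M$. In that case $C^\bullet(\Hc,M)$ is cocyclic, and its periodic cohomology is $HP(\Hc,M)$.

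\subsection{Perturbed Koszul complex}

Let $\Fa$ be a finite dimensional, or more generally a linearly compact, Lie algebra. Duals of such algebras are continuous duals, and their modules are discrete, meaning that annihilators of vectors are open. We fix a basis $\theta^i$ of $\Fa^*$, with dual topological basis $X_i$, and identify left and right modules by $Zv=-v\cdot Z$. For a closed subalgebra $\Fh$, the relative Chevalley-Eilenberg complex
\[
W^p(N)=\big(\wedge^p(\Fa/\Fh)^*\ot N\big)^\Fh
\]
has differential $\dCE$ and cohomology $H^\bullet(\Fa,\Fh,N)$.

Following \cite{RS2}, an AYD module over $\Fa$ is an $\Fa$-module $V$ with an equivariant action of the symmetric algebra $S(\Fa^*)$. It is \emph{locally conilpotent} if each vector is killed by some $S^k(\Fa^*)$. It carries the $\Fa$-linear operators
\[
\Theta=\sum_i\theta^iX_i\ \text{ on }V,\qquad \Omega_N=\sum_i\theta^i\ot X_i\ \text{ on }V\ot N,
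\]
and it is \emph{unimodular stable} if $\Theta=0$. The Koszul operator on $W(V\ot N)$ is $\dK=\sum_i\theta^i\iota(X_i)$, where $\theta^i$ acts on $V$.

\begin{lemma}\label{cartan}
On $W(V\ot N)$ we have $\dK^2=0$ and $\dCE\dK+\dK\dCE=\Theta+\Omega_N$.
\end{lemma}

\begin{proof}
On $\wedge\Fa^*\ot V\ot N$ the operator $\dK$ is $\Fa$-linear and anticommutes with contractions, so it preserves $W$. Its square is zero because the $\theta^i$ commute. Let $e^j$ denote exterior multiplication by $\theta^j$, and $C^i_{jk}$ the structure constants. Equivariance gives $[\dCE,\theta^i]=-\sum C^i_{jk}\theta^ke^j$. Cartan's formula gives $[\dCE,\iota(X_k)]=X_k-\sum C^i_{kj}e^j\iota(X_i)$, where the first term acts on $V\ot N$. Therefore
\[
[\dCE,\dK]=\sum_k\theta^kX_k-\sum_{i,j,k}(C^i_{jk}+C^i_{kj})\,\theta^ke^j\iota(X_i)=\Theta+\Omega_N.\qedhere
\]
\end{proof}

For unimodular stable $V$, then, $(W(V),\dCE,\dK)$ is a mixed complex. Its periodic cohomology is $\widetilde{HP}(\Fa,\Fh,V)$.

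\section{Geometric Hopf algebras}

In this section we isolate the properties of a Lie-Hopf algebra that the proof uses, and we establish a Shapiro lemma.

\subsection{Levi data}

Let $\Fa=\Fg_1\bowtie\Fg_2$, with $\Fg_2$ open and $\dim\Fg_1=d$. Put $\Uc=U(\Fg_1)$ and $\Vc=U(\Fg_2)$. From now on $X\in\Fg_1$, $u\in\Uc$ and $y\in\Vc$. The mutual actions are defined by $yu=(y_{(1)}\rt u_{(1)})(y_{(2)}\lt u_{(2)})$ in $U(\Fa)=\Uc\Vc$.

Let $R(\Fg_2)\subseteq\Vc^*$ be the Hopf algebra of matrix coefficients of finite dimensional modules, $\Fc\subseteq R(\Fg_2)$ a Hopf subalgebra, and $\Fc^+=\ker\ve$. A module over $\Fg_2$ or $\Fa$ is \emph{rational} if $\Vc$ acts through an $\Fc$-coaction, $yx=x\ns0\,x\ns1(y)$.

\begin{definition}
The quadruple $(\Fg_1,\Fg_2,\Fc,\Fh)$, with $\Fh\subseteq\Fg_2$ a closed subalgebra, is a \emph{Levi datum} if
\begin{enumerate}
\item[(L1)] $\Fc$ is stable under the action $(u\rt f)(y)=f(y\lt u)$, and $\Fa^*$ is rational;
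\item[(L2)] rational $\Fg_2$-modules are semisimple over $\Fh$, and $H^q(\Fg_2,\Fh,\Fc)=0$ for $q>0$.
\end{enumerate}
\end{definition}

Note that (L2) does not involve $\Fg_1$. By (L1) the $\Fg_2$-module $\Fg_1=\Fa/\Fg_2$ is rational, and $\Fc$ is a $\Fg_1$-Hopf algebra in the sense of \cite[\S3.2]{S}. The bicrossed product $\Hc=\Fc\acl\Uc=\Fc\Uc$ has
\begin{equation}\label{H}
[X,f]=X\rt f,\qquad \Delta X=X\ns0\ot X\ns1+1\ot X .
\end{equation}
Let $\sigma\in\Fc$ be the determinant of the comodule $\Fg_1$, and let $\delta$ be the character of $\Hc$ with $\delta(X)=\operatorname{Tr}\operatorname{ad}_{\Fg_1}X$ and $\delta(f)=\ve(f)$. Then $(\delta,\sigma)$ is a modular pair in involution \cite[Theorem 4.1.2]{S}.

\begin{example}\label{exR}
For $\Fa$ finite dimensional, take $\Fc=R(\Fg_2)$ and any Levi subalgebra $\Fh$ of $\Fg_2$. For a matched pair $(G_1,G_2)$ of connected complex Lie groups, where $G_2=H\ltimes L$ with $L$ a nucleus, take the holomorphic representative functions $\Fc=R(G_2)$ and $\Fh=\operatorname{Lie}H$. In both cases (L1) holds by \cite[\S3.2]{S}, and rational modules are semisimple over $\Fh$. The derived functors of invariants on rational modules are $H^q(\Fg_2,\Fh,-)$; see \cite{Ho,HM1} and \cite[\S5.1]{S}. Since $\Fc$ is an injective comodule, (L2) follows.
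\end{example}

\begin{example}\label{exalg}
Every $\Fg_1$-Hopf algebra $\Fc$ without zero divisors belongs to a Levi datum, which we call its \emph{algebraic datum}. Let $\Fg_2$ be the Lie algebra of the connected pro-algebraic group $Q=\operatorname{Spec}\Fc$, so that $\Fc\subseteq R(\Fg_2)$ and $\Fg_2^*=\Fc^+/(\Fc^+)^2$. For $\xi\in\Fg_2$ set $\xi\rt X=\xi(X\ns1)X\ns0$ and $(\xi\lt X)(f)=\xi(X\rt f)$. The representations
\[
X(u\ot f)=X\ns0u\ot X\ns1f+u\ot X\rt f,\qquad \xi(u\ot f)=u\ot f_{(1)}\xi(f_{(2)})
\]
embed $\Fg_1\oplus\Fg_2$ in $\operatorname{End}(\Uc\ot\Fc)$. The axiom $\Delta(X\rt f)=X\ns0\rt f_{(1)}\ot X\ns1f_{(2)}+f_{(1)}\ot X\rt f_{(2)}$ gives $[\xi,X]=\xi\rt X+\xi\lt X$. This defines $\Fa$, and it returns the given action and coaction.

The module $\Fa^*$ is an extension of $\Fg_2^*$ by $\Fg_1^*$ whose off-diagonal coefficients are $(X\rt f_{(1)})S(f_{(2)})$, so it is rational. Write $Q=H\ltimes Q_u$ with $H$ pro-reductive and $Q_u$ pro-unipotent \cite{HM2}, and let $\Fh=\operatorname{Lie}H$. The complex computing $H^\bullet(\Fg_2,\Fh,\Fc)$ is the union of the de Rham complexes of the affine spaces $Q'/H'$, where $Q'$ runs over the algebraic quotients of $Q$ and $H'$ is the image of $H$. Hence (L2) holds.

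This covers matched pairs of connected affine algebraic groups. It also covers the Connes-Moscovici Hopf algebra $\Hc_n^{\rm cop}$ \cite{MR}, for which $\Fa=\Fa_n$, $Q$ is pro-unipotent, $\Fh=0$ and $d=n^2+n$.
\end{example}

\subsection{Rational modules}

We fix a Levi datum. Extend $f\in\Fc$ to $U(\Fa)$ by $f(uy)=\ve(u)f(y)$. Right translation makes $\Fc$ a rational $\Fa$-module algebra, on which $X$ acts by $X\rt$.

For a Lie algebra $\mathfrak l$, let $c\mathfrak l$ be the acyclic differential graded (dg) Lie algebra $\mathfrak l\xrightarrow{\Id}\mathfrak l$ in homological degrees $1$ and $0$. Put
\[
\Kc=U(c\Fa)\ot_{U(c\Fg_2)}\Cb,\qquad C=\Kc_0=U(\Fa)\ot_\Vc\Cb\cong\Uc .
\]
Then $\Kc$ is a dg $\Fa$-module coalgebra, whose differential we denote by $\partial_\Kc$. By the Poincar\'e-Birkhoff-Witt theorem \cite[Appendix B]{Q},
\begin{equation}\label{PBW}
\Kc\cong U(c\Fg_1)\cong S(c\Fg_1)\ \text{ as dg coalgebras},\qquad \Kc_p\cong U(\Fa)\ot_\Vc\wedge^p(\Fa/\Fg_2).
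\end{equation}
In particular $\Kc_p$ is free over $\Uc$ and vanishes for $p>d$. It is rational, with coaction $u\ot x\mapsto u_{(1)\langle0\rangle}\ot x\ns0\ot u_{(1)\langle1\rangle}(u_{(2)}\rt x\ns1)$.

\medskip

An \emph{equivariant $\Fc$-module} is a rational $\Fa$-module $L$ with an $\Fa$-linear action $L\ot\Fc\to L$. Its \emph{fibre} $\overline L=L/L\Fc^+$ is a $\Fg_1$-module. For any rational $\Fa$-module $N$ we write
\[
\Gamma(N)=H^d(\Fa,\Fh,N),
\]
and we fix a generator $\varpi$ of $\wedge^d(\Fa/\Fg_2)^*$.

\begin{lemma}\label{shapiro}
Let $L$ and $L'$ be equivariant $\Fc$-modules.
\begin{enumerate}
\item[(i)] We have $L=L^{\Fg_2}\ot\Fc$. Each $x\in\overline L$ has a unique $\Fg_2$-invariant lift $\tilde x$, and $X\tilde x=\widetilde{X\ns0x}\,X\ns1$. Each $\Fg_1$-linear map $\overline L\to\overline{L'}$ is induced by an $\Fa$-linear and $\Fc$-linear map $L\to L'$.
\item[(ii)] Restriction of cochains gives $H^\bullet(\Fa,\Fh,L)\cong H^\bullet(\Fg_1,\overline L)$. Thus $\Gamma(L)\cong\Cb_\delta\ot_\Uc\overline L$, and the class of $x$ is represented by the cocycle $\varpi\ot\tilde x\sigma$. If $\overline L$ is free over $\Uc$, there is no cohomology in the other degrees.
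\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the fundamental theorem of Hopf modules, $L=L^{\Fg_2}\ot\Fc$ and $l\mapsto\overline{l\ns0}\ot l\ns1$ is a bijection $L\to\overline L\ot\Fc$. Hence $l\mapsto(a\mapsto\overline{al})$ identifies $L$ with the space of $\Uc$-linear maps $U(\Fa)\to\overline L$ whose restriction to $\Vc$ lies in $\overline L\ot\Fc$. In this model $\Fa$ acts by right translation and $\Fc$ by convolution, and the model is functorial in the $\Fg_1$-module $\overline L$. The lift $\tilde x$ is the map $uy\mapsto\ve(y)ux$, so $(X\tilde x)(y)=\tilde x(yX)=(y\rt X)x$.

(ii) Filter $W(L)$ by the powers of the ideal generated by $(\Fa/\Fg_2)^*$. Since $\Fh$ acts semisimply, the resulting Hochschild-Serre spectral sequence has
\[
E_1^{p,q}=H^q\big(\Fg_2,\Fh,\wedge^p(\Fa/\Fg_2)^*\ot L\big).
\]
The coefficients form a Hopf module, hence a direct sum of copies of $\Fc$. By (L2), $E_1^{p,q}=0$ for $q>0$. So the subcomplex $(\wedge^\bullet(\Fa/\Fg_2)^*\ot L)^{\Fg_2}$ is quasi-isomorphic to $W(L)$. Restriction maps it isomorphically onto $\wedge^\bullet\Fg_1^*\ot\overline L$, again by the fundamental theorem. The element $\varpi\ot\tilde x\sigma$ lies in the top degree of this subcomplex, because $\varpi$ has weight $\sigma^{-1}$. The remaining claims follow from the Poincar\'e duality $H^p(\Fg_1,\overline L)\cong\operatorname{Tor}^\Uc_{d-p}(\Cb_\delta,\overline L)$.
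\end{proof}

\section{Hopf-cyclic coefficients}

In this section we describe all AYD modules over $\Hc$ in terms of $\Fa$. A right module and left comodule $V$ over $\Hc$ is a Yetter-Drinfeld (YD) module if
\begin{equation}\label{YD}
h_{(2)}(v\cdot h_{(1)})\ns{-1}\ot(v\cdot h_{(1)})\ns0=v\ns{-1}h_{(1)}\ot v\ns0\cdot h_{(2)} .
\end{equation}
Let ${}^\sigma V_\delta$ be the space $V$ with action $v\cdot h_{(1)}\delta(h_{(2)})$ and coaction $\sigma v\ns{-1}\ot v\ns0$. Because $(\delta,\sigma)$ is a modular pair in involution, $V\mapsto{}^\sigma V_\delta$ is an isomorphism from the category of YD modules to that of AYD modules \cite{HKRS1,St}. So it is enough to describe the YD modules.

\subsection{Yetter-Drinfeld modules over Lie-Hopf algebras}

Let $\Oc\subseteq U(\Fa)^*$ be the commutative algebra of functionals $\phi$ such that $\phi(u\,\cdot\,)|_\Vc\in\Fc$ for every $u$. It is a power series ring in $d$ variables over $\Fc$. Its topology is given by the ideals $I_k$ of functionals vanishing on $\Uc_{<k}\Vc$, where $\Uc_{<k}$ is the standard filtration. It contains $\Uc^*$, through $\mu(uy)=\mu(u)\ve(y)$, and $\Uc^*\Fc$ is dense in it. An $\Oc$-module is \emph{discrete} if each vector is killed by some $I_k$.

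For the translations $(L_a\phi)(a')=\phi(aa')$ and $(R_a\phi)(a')=\phi(a'a)$ we have
\begin{equation}\label{transl}
\begin{gathered}
R_Xf=X\rt f,\quad L_Xf=0,\quad R_yf=f_{(1)}f_{(2)}(y),\quad (L_yf)(uy')=f_{(1)}(y\lt u)f_{(2)}(y'),\\
R_X\mu=\mu(\,\cdot\,X\ns0)X\ns1,\quad L_X\mu=\mu(X\,\cdot\,),\quad R_y\mu=\ve(y)\mu,\quad L_y\mu=\mu(y\rt\,\cdot\,).
\end{gathered}
\end{equation}
For $Z\in\Fa$, the derivations $L_Z$ and $R_Z$ of $U(\Fa)^*$ lower the order of vanishing along $\Vc$ by at most one. By \eqref{transl} they therefore preserve $\Oc$, and they are continuous on it.

\begin{theorem}\label{coeff}
A YD module over $\Hc$ is the same as a rational $\Fa$-module $V$ with a discrete $\Oc$-module structure $*$ such that
\begin{equation}\label{cross}
(v*R_{a_{(1)}}\phi)\cdot a_{(2)}=(v\cdot a_{(1)})*L_{a_{(2)}}\phi,\qquad a\in U(\Fa),\ \phi\in\Oc .
\end{equation}
\end{theorem}

\begin{proof}
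By the two elementary lemmas of \cite[\S4.2.3]{S}, a right module and left comodule over $\Hc$ consists of right actions of $\Fc$ and $\Uc$, an $\Fc$-coaction $v\us{-1}\ot v\us0$ and a $\Uc$-coaction $\kappa(v)=v_{[-1]}\ot v_{[0]}$, subject to
\begin{align}
(v\cdot u)\cdot f&=(v\cdot(u_{(1)}\rt f))\cdot u_{(2)},\label{Y1}\\
y_{(2)}\rt(v\cdot y_{(1)})_{[-1]}\ot(v\cdot y_{(1)})_{[0]}&=v_{[-1]}\ot v_{[0]}\cdot y.\label{Y2}
\end{align}
Here $v\cdot y=v\us{-1}(y)v\us0$, and the $\Hc$-coaction is
\begin{equation}\label{coaction}
v\ns{-1}\ot v\ns0=v\us{-1}(v\us0)_{[-1]}\ot(v\us0)_{[0]} .
\end{equation}
Put $v*\phi=v_{[0]}\cdot\big(\phi(v_{[-1]}\,\cdot\,)|_\Vc\big)$. By \eqref{transl}, the conditions \eqref{Y1} and \eqref{Y2} are \eqref{cross} for $(a,\phi)=(u,f)$ and $(y,\mu)$ respectively.

Condition \eqref{YD} is multiplicative in $h$, so it need only be imposed for $h=X$ and $h=f$. We write it out using \eqref{H} and \eqref{coaction}, and evaluate the $\Fc$-component of the first leg at $y$. For $h=X$, with $w=v\cdot y$, it becomes
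\[
\kappa\big(v\cdot(y_{(1)}\rt X)\cdot y_{(2)}+v\cdot(y\lt X)\big)+Xw_{[-1]}\ot w_{[0]}
=w_{[-1]}X\ns0\ot w_{[0]}\cdot X\ns1+w_{[-1]}\ot w_{[0]}\cdot X .
\]
Its image under $\ve\ot\Id$ says that the actions of $\Uc$ and $\Vc$ combine to an action of $U(\Fa)$. Granted this, the equation reduces to its case $y=1$, which is \eqref{cross} for $(X,\mu)$.

For $h=f$, with $w=v\cdot y_{(1)}$, it becomes
\[
f_{(2)}(y_{(1)})\,\kappa(v\cdot f_{(1)}\cdot y_{(2)})=f_{(1)}(y_{(2)}\lt w_{[-2]})\,w_{[-1]}\ot w_{[0]}\cdot f_{(2)} .
\]
The case $y=1$ says that $\kappa$ is $\Fc$-linear. Since $\Uc$-comodules are the same as discrete $\Uc^*$-modules, this means exactly that $*$ is a discrete $\Oc$-module structure, and every such structure arises in this way. Granted this, the equation is the image under the injection $\kappa$ of \eqref{cross} for $(y,f)$.

It remains to see that the four cases imply \eqref{cross}. That condition is multiplicative in $a$, and for $a=Z\in\Fa$ it reads
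\begin{equation}\label{crossZ}
Z(v*\phi)-(Zv)*\phi=v*(R_Z-L_Z)\phi .
\end{equation}
The $\phi$ satisfying \eqref{crossZ} form a closed subalgebra containing $\Fc$ and $\Uc^*$, hence all of $\Oc$.
\end{proof}

\subsection{Monodromy and its logarithm}

Let $V$ be a YD module and $N$ a rational $\Fa$-module. The \emph{monodromy} is the operator
\[
T_N:V\ot N\to V\ot N,\qquad T_N(v\ot x)=v_{[0]}\cdot x\ns1\ot v_{[-1]}x\ns0 .
\]

\begin{lemma}\label{mono}
The operator $T_N$ is an $\Fa$-linear automorphism, natural in $N$. We have $T_\Cb=\Id$, and $T_{N\ot N'}=T_NT_{N'}=T_{N'}T_N$ on $V\ot N\ot N'$. Moreover,
\begin{equation}\label{Tspecial}
(\Id\ot\ve)T_\Fc(v\ot f)=v\cdot f,\qquad T_N(v\ot x)=v_{[0]}\ot v_{[-1]}x\ \text{ for }x\in N^{\Fg_2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\in N^*$ the function $\phi_{\eta,x}(a)=\eta(ax)$ lies in $\Oc$, and $(\Id\ot\eta)T_N(v\ot x)=v*\phi_{\eta,x}$. Since $R_Z\phi_{\eta,x}=\phi_{\eta,Zx}$ and $L_Z\phi_{\eta,x}=\phi_{\eta\circ Z,x}$, the $\Fa$-linearity is \eqref{crossZ}. Matrix coefficients of a tensor product are products in the commutative algebra $\Oc$, which gives the formula for $T_{N\ot N'}$. Finally, $T_N$ is the composite of $v\ot x\mapsto v\cdot x\ns1\ot x\ns0$ and $v\ot x\mapsto v_{[0]}\ot v_{[-1]}x$, and the antipodes provide inverses for these. The other claims follow from the definition.
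\end{proof}

\begin{definition}
A \emph{logarithm} of $V$ is a structure of AYD module over $\Fa$ on the $\Fa$-module $V$ with the following properties, for every rational $N$. The $\theta^i$ commute with $T_N$, the operator $T_N$ is locally finite, $\Omega_N$ is locally nilpotent, and $\exp\Omega_N$ is the unipotent part of $T_N$.
\end{definition}

The first source of logarithms is the class of coefficients used in \eqref{old}.

\begin{proposition}\label{conil}
A rational and locally conilpotent AYD module $V$ over $\Fa$ is a YD module over $\Hc$ with $T_N=\exp\Omega_N$. In particular it has a logarithm.
\end{proposition}

\begin{proof}
Put $e(\phi)(Z)=\sum_j\phi(Z^j)/j!$ for $\phi\in\Oc$ and $Z\in\Fa$. The $j$-th term depends only on $\phi$ modulo $I_{j+1}$. It is continuous in $Z$, because $\mu f$ is a matrix coefficient of the discrete module $C\ot\Fc$. So $e$ maps $\Oc$ to $\prod_jS^j(\Fa^*)$, and maps $I_k$ to series of order at least $k$. It is multiplicative since $\exp Z$ is group-like, and it carries $R_Z-L_Z$ to the coadjoint action of $Z$. Hence $v*\phi=e(\phi)v$ is a discrete action satisfying \eqref{crossZ}, and Theorem \ref{coeff} applies. Lastly, $e(\phi_{\eta,x})v=(\Id\ot\eta)\exp\Omega_N(v\ot x)$.
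\end{proof}

\begin{remark}
The resulting action and coaction of $\Hc$ are those of \cite[\S4.2.3]{S}, with the coactions of $\Uc$ and $\Vc$ taken to be the projections of the exponentiated $U(\Fa)$-coaction. The argument given there uses the identity $v\ns{-1}\rt X\ot v\ns0=0$ for the $\Fg_2$-coaction, which does not hold in general. In the four dimensional example of \cite[\S4.2.4]{S} its left hand side is $Y\ot R^Z$ for $v=1_V$. Theorem \ref{coeff} does not use this identity.
\end{remark}

The second source requires no conilpotency. Let $\Fc_{\rm ch}\subseteq\Fc$ be the subalgebra spanned by the characters of the finite dimensional comodules.

\begin{proposition}\label{log}
Suppose that the datum is algebraic. Then every YD module $V$ which is locally finite over $\Fc_{\rm ch}$ has a logarithm.
\end{proposition}

\begin{proof}
The $\Oc$-submodules $V_k=\{v: v*I_k=0\}$ exhaust $V$, and $\kappa$ is trivial on $V_k/V_{k-1}$. Let $N_0\subseteq N$ be a finite dimensional subcomodule. On $(V_k/V_{k-1})\ot N_0$ the operator $T_N$ acts by the coefficient matrix of $N_0$. The characteristic polynomial of this matrix has coefficients in $\Fc_{\rm ch}$, namely the characters of the $\wedge^jN_0$ up to sign. By the Cayley-Hamilton theorem $T_N$ is locally finite on these spaces. Local finiteness passes to extensions and unions, so it holds on $V\ot N$.

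Let $\Lambda_N$ be the logarithm of the unipotent part of $T_N$. By Lemma \ref{mono} it is $\Fa$-linear and natural, $\Lambda_\Cb=0$, and $\Lambda_{N\ot N'}=\Lambda_N+\Lambda_{N'}$. On $V\ot N\ot N'$ it commutes with $T_{N'}$ and $\Lambda_{N'}$.

Naturality for $\Delta:C\to C\ot C$ shows that the second leg of $\Lambda_C(v\ot1)$ is primitive, so $\Lambda_C(v\ot 1)\in V\ot\Fg_1$. This defines a linear map $\Fg_1^*\to\operatorname{End}V$. Naturality for the product of $\Fc$ shows that $f\mapsto(\Id\ot\ve)\Lambda_\Fc(\,\cdot\,\ot f)$ is an $\ve$-derivation. This defines a linear map $\Fg_2^*=\Fc^+/(\Fc^+)^2\to\operatorname{End}V$. Together they give operators $\theta^i$ on $V$, and hence operators $\Omega_N$.

The difference $\Xi_N=\Lambda_N-\Omega_N$ is natural and additive. Since $\Fg_2$ kills $1\in C$ and $\ve(X\rt f)=0$, we have $\Xi_C(v\ot1)=0$ and $(\Id\ot\ve)\Xi_\Fc=0$. Given $x\in N$, apply Lemma \ref{shapiro}(i) to the map $u\mapsto ux$ between the fibres of $C\ot\Fc$ and $N\ot\Fc$. This yields an $\Fa$-linear map $\chi:C\to N\ot\Fc$ with $(\Id\ot\ve)\chi(1)=x$. Then
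\[
\Xi_N(v\ot x)=(\Id\ot\Id\ot\ve)\,\Xi_{N\ot\Fc}(v\ot\chi(1))=(\Id\ot\Id\ot\ve)(\Id\ot\chi)\,\Xi_C(v\ot1)=0 .
\]
So $\Lambda_N=\Omega_N$. The $\theta^i$ are matrix entries of $\Lambda_C$ and $\Lambda_\Fc$, so they commute with one another and with every $T_N$. The $\Fa$-linearity of $\Omega_N$ reads $\sum_i([Z,\theta^i]-Z\cdot\theta^i)\ot X_i=0$. Evaluating this at $1\in C$, and composing it with $\ve$ for $N=\Fc$, gives $[Z,\theta^i]=Z\cdot\theta^i$ for all $i$. This is the required equivariance.
\end{proof}

\section{Hopf-cyclic cohomology}

In this section $V$ is a YD module over $\Hc$ and $M={}^\sigma V_\delta$. We first rewrite $C^\bullet(\Hc,M)$ by means of the functor $\Gamma$. We then enlarge it without changing $HP$, and compare the enlargement with $W(V)$.

\subsection{A paracocyclic module of rational modules}

In a tensor product containing $V$, the symbol $\bg$ in front of a factor means that the monodromy is applied to $V$ and that factor. By Lemma \ref{mono} these operations commute with one another, and they respect the algebra structure of $\Fc$ and the dg coalgebra structure of $\Kc$. Hence
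\[
\Ac^n=V\ot(\Kc\ot\Fc)^{\ot n+1}
\]
is a paracocyclic object in complexes of rational $\Fa$-modules, with
\begin{align*}
\partial_i\,v[\cdots|k_i,f_i|\cdots]&=v[\cdots|k_{i(1)},1|k_{i(2)},f_i|\cdots],\qquad 0\le i\le n,\\
s_j\,v[\cdots|k_j,f_j|k_{j+1},f_{j+1}|\cdots]&=\ve(k_{j+1})\,v[\cdots|k_j,f_jf_{j+1}|\cdots],\\
\tau\,v[k_0,f_0|\cdots|k_n,f_n]&=\pm\,v[k_1,f_1|\cdots|k_n,f_n|\bg k_0,\bg f_0],
\end{align*}
and $\partial_{n+1}=\tau\partial_0$. The sign is the Koszul sign, and $T=\tau^{n+1}$ is the monodromy of $(\Kc\ot\Fc)^{\ot n+1}$.

We call $w=\sum_i\deg k_i$ the \emph{weight}. The operators above preserve the part $\Ac_w$ of weight $w$, while $\partial_\Kc$ lowers the weight by one. Through its last factor, $\Ac^n_w$ is an equivariant $\Fc$-module. Its fibre is a sum of tensor products with a factor $\Kc_p$, so it is free over $\Uc$. By Lemma \ref{shapiro},
\begin{equation}\label{conc}
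H^p(\Fa,\Fh,\Ac^n_w)=0\quad\text{for }p\ne d .
\end{equation}

\begin{proposition}\label{ident}
There is a natural isomorphism of paracocyclic modules $\Gamma(\Ac_0^\bullet)\cong C^\bullet(\Hc,M)$.
\end{proposition}

\begin{proof}
Let $E$ be an equivariant $\Fc$-bimodule. Its fibre $\overline E$, taken for the right action, is a left $\Hc$-module. By Lemma \ref{shapiro}(i) and its proof,
\[
f\tilde x=\widetilde{f_{(1)}x}\,f_{(2)},\qquad X\tilde x=\widetilde{X\ns0x}\,X\ns1,\qquad E=E^{\Fg_2}\ot\Fc .
\]
Comparing with \eqref{H}, we see that $x\ot x'\mapsto\overline{\tilde x\ot\tilde x'}$ is an isomorphism of $\Hc$-modules $\overline E\ot\overline{E'}\to\overline{E\ot_\Fc E'}$.

Now take the $\Fc$-coring $\Ec=\Fc\ot C\ot\Fc$. Its comultiplication and counit send $f\ot c\ot f'$ to $(f\ot c_{(1)}\ot1)\ot_\Fc(1\ot c_{(2)}\ot f')$ and to $\ve(c)ff'$. Its fibre $\Fc\ot C$ is the free $\Hc$-module on the class of the invariant group-like element $1\ot1\ot1$, and we identify it with $\Hc$. The induced maps $\Hc\to\Hc\ot\Hc$ and $\Hc\to\Cb$ are $\Hc$-linear and send $1$ to $1\ot1$ and to $1$. They are therefore $\Delta$ and $\ve$. In particular the fibre of
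\[
\Ec^{n+1}:=\Ec^{\ot_\Fc\,n+1}=\Fc\ot(C\ot\Fc)^{\ot n+1}
\]
is the $\Hc$-module $\Hc^{\ot n+1}$.

Define an $\Fa$-linear and right $\Fc$-linear map
\[
\pi:V\ot\Ec^{n+1}\to\Ac^n_0,\qquad \pi(v\ot f\ot z)=v\ot z\,\bg f,\quad z\in(C\ot\Fc)^{\ot n+1}.
\]
By \eqref{Tspecial} it induces $v\ot f\ot\bar z\mapsto v\cdot f\ot\bar z$ on fibres. So it identifies the fibre of $\Ac_0^n$ with $V\ot_\Fc\Hc^{\ot n+1}$, on which $\Fg_1$ acts diagonally. Applying $\Cb_\delta\ot_\Uc-$ imposes the relations $v\ot Xx=(v\cdot X+\delta(X)v)\ot x$. Thus Lemma \ref{shapiro}(ii) gives $\Gamma(\Ac_0^n)\cong M\ot_\Hc\Hc^{\ot n+1}$.

The operators $\partial_0,\dots,\partial_n$ and $s_j$ are $\Fc$-linear, and $\pi$ intertwines them with the comultiplication and counit of $\Ec$. Hence they induce the operators of the same name on $C^\bullet(\Hc,M)$.

The operator $\tau$ is not $\Fc$-linear, so we compute it on cocycles. From the definitions,
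\[
\tau\pi(v\ot e\ot_\Fc e')=\pi(v\ot e'\ot_\Fc\bg e),\qquad e\in\Ec,\ e'\in\Ec^n,
\]
where $\Ec^0=\Fc$. The element $v\us0\ot v\us{-1}$ of $V\ot\Fc$ is the invariant lift of $v$. By Lemma \ref{shapiro}(ii), the class of $v\ot h_0\ot\cdots\ot h_n$ is therefore represented by
\[
\varpi\ot\pi\big(v\us0\ot\tilde h_0\ot_\Fc\cdots\ot_\Fc\tilde h_n\,\sigma v\us{-1}\big).
\]
Since $\tilde h_0$ is invariant, \eqref{Tspecial} shows that $\tau$ sends this cocycle to
\[
\varpi\ot\pi\big((v\us0)_{[0]}\ot\tilde h_1\ot_\Fc\cdots\ot_\Fc\tilde h_n\ot_\Fc\sigma v\us{-1}(v\us0)_{[-1]}\tilde h_0\big).
\]
Passing to the fibre and using \eqref{coaction}, we obtain $v\ns0\ot h_1\ot\cdots\ot h_n\ot\sigma v\ns{-1}h_0$. This is \eqref{tau} for $M$. The last coface is $\tau\partial_0$ on both sides.
\end{proof}

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(i)] If $M$ is stable, then each $\Gamma(\Ac_w^\bullet)$ is cocyclic.
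\item[(ii)] If $M$ is stable and $V$ has a logarithm, then $V$ is unimodular stable.
\item[(iii)] If $V$ is as in Proposition \ref{conil} and is unimodular stable, then $M$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{ident} in degree zero, $M$ is stable if and only if $\Gamma(T_{C\ot\Fc})=\Id$.

(i) Let $N$ be rational. By Lemma \ref{shapiro}, the space $\Gamma(V\ot N\ot\Fc)=\Cb_\delta\ot_\Uc(V\ot N)$ is spanned by the images of $\Gamma(V\ot C\ot\Fc)$ under the $\Fa$-linear maps $C\ot\Fc\to N\ot\Fc$. By naturality $\Gamma(T_{N\ot\Fc})=\Id$. Each $\Ac^n_w$ has the form $V\ot N\ot\Fc$.

(ii), (iii) By Lemma \ref{cartan}, $\Theta+\Omega_{C\ot\Fc}$ acts as zero on $\Gamma(V\ot C\ot\Fc)=\Cb_\delta\ot_\Uc(V\ot\Uc)\cong V$. This identification is natural in the $\Fa$-module $V$, so $\Gamma(\Omega_{C\ot\Fc})=-\Theta$. Hence $\Theta$ is locally nilpotent and $\exp(-\Theta)$ is the unipotent part of $\Gamma(T_{C\ot\Fc})$. This proves (ii). In case (iii) the monodromy equals its unipotent part.
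\end{proof}

\subsection{The enlarged complex}

Assume now that $M$ is stable. Let $\Xc$ be the total complex of the normalization of $\Gamma(\Ac)$, with $\Gamma(\Ac^n_w)$ in degree $n-w$. With the differential $b\pm\partial_\Kc$ and the operator $B$ it is a mixed complex. It is the union of the mixed subcomplexes $F_w\Xc$ of weight at most $w$, each of which is bounded below. By Proposition \ref{ident}, $F_0\Xc$ is the normalized Hopf-cyclic complex.

\begin{lemma}\label{weight}
For $w>0$ the cocyclic module $\Gamma(\Ac_w^\bullet)$ has zero periodic cohomology.
\end{lemma}

\begin{proof}
Let $D_i$ multiply a tensor by $\deg k_i$. These operators are $\Fa$-linear, so they act on $\Gamma(\Ac_w^n)$. They satisfy $\sum_iD_i=w$ and
\[
\tau D_i=D_{i-1}\tau\ \ (i\bmod n+1),\qquad \partial_0D_0=(D_0+D_1)\partial_0,\qquad \partial_iD_0=D_0\partial_i\ \ (1\le i\le n).
\]
In degree $n$ put $\lambda=(-1)^n\tau$, $\nu=\sum_{i=0}^n\lambda^i$ and $b'=\sum_{i=0}^n(-1)^i\partial_i$. Using $b\nu=\nu b'$ and $\nu\lambda=\nu$, we get
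\[
b\,\nu D_0=\nu D_0b'+\nu D_1\partial_0=\nu D_0(b'+\lambda\partial_0)=\nu D_0\,b .
\]
So $w^{-1}\nu D_0$ is a map from the Hochschild complex to Connes' complex $\ker(1-\lambda)$. On $\ker(1-\lambda)$ it equals $w^{-1}\sum_i\lambda^iD_0\lambda^{-i}=\Id$. Therefore the map from cyclic to Hochschild cohomology is injective. By Connes' exact sequence the periodicity operator vanishes, and so does $HP$.
\end{proof}

Let $\Dc^n=V\ot\Kc^{\ot n+1}$ be the paracocyclic subobject of $\Ac$ in which all $f_i=1$. The counit of $\Kc$ maps it to the constant cocyclic module $V$. We write $W(\Ac)$ and $W(\Dc)$ for the total complexes formed from the normalizations. Let $W_{\le d}(\Ac)$ be the truncation $t_{\le d}$ taken in the Chevalley-Eilenberg direction only.

\begin{lemma}\label{zigzag}
The natural maps
\begin{equation}\label{zz}
W(V)\longleftarrow W(\Dc)\longrightarrow W(\Ac)\longleftarrow W_{\le d}(\Ac)\longrightarrow\Xc[-d]
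\end{equation}
are quasi-isomorphisms. Moreover $H^m(F_w\Xc)=0$ for all $m<-2d$ and all $w$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{claim}
H^n(\Dc_w,b)=0\ \text{ for }n<w-d,\qquad \operatorname{Tot}\Dc\to V\ \text{ is a quasi-isomorphism.}
\end{equation}
The normalization of $\Dc$ is the Hochschild complex $\bigoplus_nP\ot(\Kc^+)^{\ot n}$ of the coalgebra $\Kc$, where $\Kc^+=\ker\ve$. Its coefficients are the dg bicomodule $P=V\ot\Kc$, with left coaction twisted by $\bg$. This bicomodule lies in weights $0,\dots,d$. By \eqref{PBW} the counit $P\to V$ is a quasi-isomorphism. So it suffices to prove, for any dg bicomodule $P$ in these weights, the vanishing in \eqref{claim} and that the projection of the Hochschild complex onto $P$ is a quasi-isomorphism.

Both assertions pass to extensions and increasing unions. Since $\Kc$ is connected, the socle filtration of $P$ is exhaustive and has trivial quotients. We may thus assume that the coactions are trivial, in which case the complex is the tensor product of $P$ with the cobar complex of $S(c\Fg_1)$. Symmetric coalgebras are Koszul, so the $n$-th $b$-cohomology of the cobar complex has polynomial degree $n$, and hence weight at most $n$. This gives the vanishing. In polynomial degree $r>0$ only the terms with $1\le n\le r$ occur, and each is acyclic for $\partial_\Kc$. So the total cobar complex is quasi-isomorphic to $\Cb$, which proves \eqref{claim}.

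By (L2) each functor $W^p$ is exact on rational modules. Let $J=t_{\le-d-1}\operatorname{Tot}\Dc$. It is the union of the complexes $t_{\le-d-1}F_w\operatorname{Tot}\Dc$, which are bounded and, by \eqref{claim}, acyclic. Hence $W(J)$ is acyclic. The map $(\operatorname{Tot}\Dc)/J\to V$ is a quasi-isomorphism of complexes bounded below, so it remains one after applying $W$. This settles the first map of \eqref{zz}.

The other three maps preserve the weight filtration. It suffices to treat one weight at a time, where the bicomplexes lie in the first quadrant. As a cosimplicial space, $\Ac_w$ is the tensor product of $\Dc_w$ with the Amitsur complex $\Fc^{\ot\bullet+1}$, whose cofaces insert $1$ and whose cohomology is $\Cb$. By the Eilenberg-Zilber theorem $\Dc_w\to\Ac_w$ is a quasi-isomorphism, and hence so is the second map. The last two maps are quasi-isomorphisms by \eqref{conc}.

The same argument gives $H^m(F_w\Xc)\cong H^{m+d}(W(F_w\Dc))$. By \eqref{claim} this vanishes for $m+d<-d$.
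\end{proof}

\subsection{The van Est theorem}

We can now assemble these results.

\begin{theorem}\label{main}
Let $(\Fg_1,\Fg_2,\Fc,\Fh)$ be a Levi datum, $\Fa=\Fg_1\bowtie\Fg_2$, $d=\dim\Fg_1$ and $\Hc=\Fc\acl U(\Fg_1)$. Let $M={}^\sigma V_\delta$ be any SAYD module over $\Hc$.
\begin{enumerate}
\item[(a)] There is a natural convergent spectral sequence
\[
E_1^{p,q}=H^{q-p+d}(\Fa,\Fh,V)\ \Longrightarrow\ HP^{p+q}(\Hc,M).
\]
\item[(b)] If $V$ has a logarithm, then $V$ is a unimodular SAYD module over $\Fa$, and a natural zigzag of maps of mixed complexes induces an isomorphism
\[
HP^\bullet(\Hc,M)\cong\widetilde{HP}^{\,\bullet+d}(\Fa,\Fh,V).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{weight} and induction on $w$, the inclusion $F_0\Xc\subseteq F_w\Xc$ is an isomorphism on $HP$. The uniform bound of Lemma \ref{zigzag} allows us to pass to the union, so
\begin{equation}\label{HPX}
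HP(\Hc,M)=HP(F_0\Xc)\cong HP(\Xc).
\end{equation}
The same lemma gives $H^m(\Xc)\cong H^{m+d}(\Fa,\Fh,V)$. Now apply \eqref{ssmixed} to $\Xc$.

(b) By Lemma \ref{stable}(ii), $\Theta=0$. The operator $T$ on $\Ac$ is locally finite, and it commutes with the paracocyclic operators, with $\partial_\Kc$, with $\Fa$ and with the $\theta^i$. Let $\Ac'\subseteq\Ac$ and $\Dc'\subseteq\Dc$ be its generalized eigenspaces for the eigenvalue $1$. They are direct summands. The maps \eqref{zz} commute with $T$, which is the identity at both ends. Hence
\begin{equation}\label{zz1}
W(V)\longleftarrow W(\Dc')\longrightarrow W(\Ac')\longleftarrow W_{\le d}(\Ac')\longrightarrow\Xc[-d]
\end{equation}
again consists of quasi-isomorphisms.

On $\Ac'$ we have $T=\exp\Omega$, where $\Omega=\log T$ is locally nilpotent and commutes with all the operators just listed. We use the usual signs in the total complex, so that $\dCE$ and $\dK$ anticommute with $b$, $B$ and $\partial_\Kc$, and $\partial_\Kc$ anticommutes with $b$ and $B$. On $W(\Ac')$ put
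\begin{equation}\label{BG}
\mathbf b=\dCE+b+\partial_\Kc,\qquad \mathbf B=B+\frac{e^\Omega-1}{\Omega}\,\dK ,
\end{equation}
where the fraction denotes a power series. Then $\mathbf B^2=0$. By \eqref{para} and Lemma \ref{cartan},
\[
\mathbf b\mathbf B+\mathbf B\mathbf b=(1-e^\Omega)+\frac{e^\Omega-1}{\Omega}\,\Omega=0 .
\]
So $W(\Ac')$ is a mixed complex, and $W(\Dc')$ is a mixed subcomplex. On the normalization of the constant module $V$ we have $B=0$ and $\Omega=0$, so the first map of \eqref{zz1} carries $\mathbf B$ to $\dK$. Since $\dK$ lowers the Chevalley-Eilenberg degree, it maps $W_{\le d}(\Ac')$ into the part of degree less than $d$. Thus $W_{\le d}(\Ac')$ is a mixed subcomplex, and the last map carries $\mathbf B$ to $B$.

Therefore \eqref{zz1} consists of quasi-isomorphisms of mixed complexes. Together with \eqref{HPX}, this proves the claim.
\end{proof}

\begin{corollary}\label{cor1}
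Let $(\Fg_1,\Fg_2)$ be any matched pair of finite dimensional Lie algebras, and $\Fh$ any Levi subalgebra of $\Fg_2$. Let $V$ be a unimodular SAYD module over $\Fg_1\bowtie\Fg_2$ which is locally conilpotent and locally finite over $\Fg_2$. Then ${}^\sigma V_\delta$ is stable, and
\[
HP^\bullet\big(R(\Fg_2)\acl U(\Fg_1),{}^\sigma V_\delta\big)\cong\widetilde{HP}^{\,\bullet+d}(\Fg_1\bowtie\Fg_2,\Fh,V).
\]
The same holds for every Levi datum, in particular for the Lie groups of Example \ref{exR}, when $V$ is rational.
\end{corollary}

\begin{proof}
Combine Proposition \ref{conil}, Lemma \ref{stable}(iii) and Theorem \ref{main}(b).
\end{proof}

\begin{corollary}\label{cor2}
Let $\Fc$ be a $\Fg_1$-Hopf algebra without zero divisors, with its algebraic datum. Then \eqref{iso} holds for every SAYD module which is locally finite over $\Fc_{\rm ch}$, and in particular for every finite dimensional one. If $\operatorname{Spec}\Fc$ is pro-unipotent, it holds for every SAYD module. Thus every SAYD module $M$ over $\Hc_n^{\rm cop}$ determines a unimodular SAYD module $V$ over $\Fa_n$, and
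\[
HP^\bullet(\Hc_n^{\rm cop},M)\cong\widetilde{HP}^{\,\bullet}(\Fa_n,V).
\]
\end{corollary}

\begin{proof}
The actions of $\Fc$ on $M$ and $V$ agree, so Proposition \ref{log} and Theorem \ref{main}(b) apply. For a pro-unipotent group $\Fc_{\rm ch}=\Cb$. For $\Hc_n^{\rm cop}$ the number $d=n^2+n$ is even.
\end{proof}

\begin{remark}
Under the additional hypotheses listed in the Introduction, Corollary \ref{cor1} is \eqref{old}. The shift by $d$, which is not recorded in \cite{S}, comes from Poincar\'e duality for $\Fg_1$.
\end{remark}

\section{Computations}

Both computations use the truncated symmetric algebra $V_k=S(\Fa^*)/S^{>k}(\Fa^*)$ with the coadjoint action. It is rational and locally conilpotent. It is unimodular stable, because $\Theta$ is the derivation sending $\eta\in\Fa^*$ to the polynomial $Z\mapsto-\eta([Z,Z])=0$. As observed in \cite{RS2}, $(W(V_k),\dCE+\dK)$ is a truncated Weil algebra. We denote it by $\mathcal W(\Fa,\Fh)_{[k]}$.

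\subsection{A Levi subalgebra that does not act by derivations}

Let $n\ge3$, and write $\gl_n=\mathfrak b\bowtie\so_n$ with $\mathfrak b$ the upper triangular matrices. Here $\Fh=\so_n$. The $\Fh$-module $\mathfrak b\cong\gl_n/\so_n$ is the sum of a line and an irreducible module of dimension $n(n+1)/2-1$. So $[\mathfrak b,\mathfrak b]$, which has dimension $n(n-1)/2$, is not a submodule. Hence $\Fh$ does not act by derivations, and \eqref{old} does not apply. Corollary \ref{cor1} gives
\[
HP^\bullet\big(R(\so_n)\acl U(\mathfrak b),{}^\sigma(V_n)_\delta\big)\cong\bigoplus_{i\equiv\bullet+n(n+1)/2\bmod2}H^i\big(\mathcal W(\gl_n,\so_n)_{[n]}\big).
\]
The right hand side is the space of universal characteristic classes of transversely oriented foliations of codimension $n$.

\subsection{The Connes-Moscovici Hopf algebras}

Let $\Fa=\Fa_n$, so that $\sigma=1$. For $k\ge1$ the SAYD module $(V_k)_\delta$ is infinite dimensional and is not induced.

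\begin{proposition}
For all $n\ge1$ and $k\ge0$,
\[
HP^\bullet\big(\Hc_n^{\rm cop},(V_k)_\delta\big)\cong\bigoplus_{i\equiv\bullet\bmod2}H^i\big(\mathcal W(\gl_n)_{[n+k]}\big).
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor1} the left hand side is the cohomology of $\mathcal W(\Fa_n)_{[k]}$. The projection $\Fa_n\to\gl_n$ is a $\gl_n$-connection on this algebra. Its curvature lies in the ideal generated by $S^1(\Fa_n^*)$ and the $n$ one-forms dual to the constant vector fields. So a product of more than $n+k$ curvature entries vanishes, and we obtain a map $\mathcal W(\gl_n)_{[n+k]}\to\mathcal W(\Fa_n)_{[k]}$. Khoroshkin \cite[\S\S2.1--2.2]{Kh} proves that its restriction $\mathcal W(\gl_n,\gl_n)_{[n+k]}\to\mathcal W(\Fa_n,\gl_n)_{[k]}$ to the basic subalgebras is a quasi-isomorphism. Since $\gl_n$ acts semisimply, the Hochschild-Serre spectral sequence of either side has as $E_2$-term the tensor product of $H^\bullet(\gl_n)$ with the basic cohomology. Hence the map itself is a quasi-isomorphism.
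\end{proof}

For $k=0$ this is the theorem of Connes and Moscovici, combined with the computation of Gelfand and Fuks.

\section{Future research}

For coefficients without a logarithm we obtain the spectral sequence \eqref{ss}, but no closed formula for its differentials. Such a formula would have to combine the logarithms attached to different semisimple conjugacy classes of $\operatorname{Spec}\Fc$. We have also not treated disconnected groups, or the topological Hopf algebras and coefficients of \cite{RS4}.

\end{document}
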